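\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Opposites of well generated triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Htp}{\mathbf{K}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\ModR}{\hbox{\rm Mod-}R}
\newcommand{\ModA}{\hbox{\rm Mod-}\A}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
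\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a non-zero triangulated category and its opposite cannot
both be well generated. This was known for compactly generated
categories. More generally, no non-zero localizing subcategory of a well
generated category, or of a homotopy category of complexes of modules,
has a well generated opposite. The proof works in ZFC and uses no model.
For local well generation the answer is different: we exhibit a non-zero
locally well generated category which is equivalent to its opposite.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the question whether a large triangulated
category can be well behaved with respect to coproducts and products at
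the same time. The axioms of a triangulated category are self-dual, while
compact generation and its extension, Neeman's well generation~\cite{N1},
speak only of coproducts.

\smallskip

For ordinary categories, a classical theorem of Gabriel and Ulmer gives
the answer. If a category and its opposite are both locally presentable,
then the category is equivalent to a complete lattice; see~\cite{GU}
or~\cite[1.64]{AR}. On the triangulated side, Boardman~\cite{Bo} showed
that the stable homotopy category is not self-dual. Neeman proved that
the opposite of a non-zero compactly generated category is not well
generated, and that neither the homotopy category of complexes of abelian
groups nor its opposite is well generated, \cite[Appendix E]{N1}. This
leaves the following question, which as far as we know has been open
since then:

\begin{quote}
Is there a non-zero triangulated category $\T$ such that both $\T$ and
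$\T\op$ are well generated?
\end{quote}

Later work on opposite categories has focused on Brown representability.
Krause~\cite{K2} showed that the opposite of a compactly generated
category is perfectly generated, so it is only the smallness of the
generators that fails there. For the homotopy category $\Htp(\ModR)$ over
a ring $R$, Brown representability and its dual are each equivalent to
pure semisimplicity of $R$, by Modoi and \v S\v tov\'\i\v cek~\cite{MS}
and Breaz~\cite{Br}.

The known arguments do not reach the general case. The theorem of Gabriel
and Ulmer rests on filtered colimits, which a triangulated category
rarely has. In the compactly generated case one can use Brown--Comenetz
duals of compact objects. A well generated category, however, may contain
no non-zero object that behaves like such a dual; see
Example~\ref{expl:no_duals}.

\smallskip

We show that the answer to the question is negative. In fact, let $\clL$
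be any non-zero localizing subcategory of a well generated category or of
$\Htp(\ModR)$. We prove in Theorem~\ref{thm:main} that $\clL\op$ is not
generated by $\mu$--small objects for any cardinal $\mu$. The subcategory
$\clL$ is not assumed to be generated by a set.

To cover $\Htp(\ModR)$, we use the idea behind \v S\v tov\'\i\v cek's locally well
generated categories~\cite{St}. The complexes of bounded cardinality in
$\Htp(\ModR)$ satisfy all the axioms for a set of generators of a well
generated category, except that they need not generate. We call such sets
test sets, and we use them to keep track of objects far beyond their
size. Given $\mu$, we take a sequence of reduced powers, indexed by larger
and larger cardinals, whose telescope has no non-zero morphisms to the
$\mu$--small objects of $\clL\op$. A single step of this sequence imitates
the argument of Gabriel and Ulmer. The difficulty is to see that the
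telescope is not zero, since test objects are not compact. We do this by
a back-and-forth argument, in the manner familiar from infinitary
logic~\cite{Ka}.

Finally, we ask the same question for local well generation. Here the
mirror image of the argument in~\cite{St} produces examples. There is a
non-zero locally well generated category which is equivalent to its
opposite (Proposition~\ref{prop:self_dual}). For homotopy categories of
complexes of modules, the existence of examples is equivalent to a
statement about measurable cardinals (Theorem~\ref{thm:measurable}).

\section{Preliminaries}
\label{sec:prelim}

All categories have sets of morphisms. Throughout, $\T$ is a triangulated
category with coproducts and $\Sigma$ is its suspension. A full
triangulated subcategory is \emph{localizing} if it is closed under
coproducts, and \emph{colocalizing} if it is closed under products. We
write $\Loc\clS$ for the localizing subcategory generated by $\clS$. A
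localizing subcategory may have products of its own, and these need not
be products in $\T$.

Let $\kappa$ be an infinite regular cardinal. An object is
\emph{$\kappa$--small} if each morphism from it to a coproduct factors
through a subcoproduct with fewer than $\kappa$ summands.

\begin{defn} \label{defn:test}
A set $\clS$ of objects of $\T$ is a \emph{$\kappa$--test set} if the
following hold for every $S \in \clS$:
\begin{enumerate}
\item[(T1)] $S$ is $\kappa$--small.
\item[(T2)] Each morphism $S \to \coprod_{i \in I} X_i$ factors through
a morphism of the form
$\coprod f_i \colon \coprod_{i \in I} S_i \to \coprod_{i \in I} X_i$
with all $S_i \in \clS$.
\end{enumerate}
A \emph{test set} is a $\kappa$--test set for some $\kappa$. We say that
$\T$ has \emph{enough test sets} if every non-zero object receives a
non-zero morphism from a member of some test set.
\end{defn}

The category $\T$ is \emph{well generated} if a single test set detects
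all non-zero objects in this way. This is Krause's form~\cite{K1} of
Neeman's definition; see also~\cite[Definition 1.1]{St}.
Following~\cite{St}, $\T$ is \emph{locally well generated} if $\Loc\clS$
is well generated for each set of objects $\clS$.

For a skeletally small additive category $\A$, let $\ModA$ be the category
of additive functors from $\A\op$ to abelian groups. This includes the
categories $\ModR$ of right modules over rings. The cardinality of a
complex is the sum of the cardinalities of its terms, as
in~\cite[Definition 3.2]{St}. The next statement records what we take
from that paper.

\begin{prop}[{\cite[3.3 and 3.5]{St}}] \label{prop:stovicek}
\leavevmode
\begin{enumerate}
\item For each uncountable regular $\kappa$, representatives of the
complexes of cardinality less than $\kappa$ form a $\kappa$--test set in
$\Htp(\ModA)$. In particular, $\Htp(\ModA)$ has enough test sets and is
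locally well generated.
\item Suppose that each set of objects of $\T$ is contained, up to
isomorphism, in a test set which is closed under $\Sigma$ and
$\Sigma^{-1}$ up to isomorphism. Then $\T$ is locally well generated.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is in \cite{St}, and (2) is the formal part of the proof given
there. Let $\clS$ be a test set closed under shifts. If $X \in \Loc\clS$
receives no non-zero morphism from $\clS$, then it receives none from
$\Loc\clS$, so $X = 0$. Hence $\Loc\clS$ is well generated. A localizing
subcategory of a well generated category is again well generated if it is
generated by a set, \cite[7.2.1]{K3}. This gives (2).
\end{proof}

We shall want to form cones of morphisms between test objects.

\begin{lem} \label{lem:hull}
Let $\clS$ be a $\kappa$--test set and $\clP$ the smallest full
triangulated subcategory of $\T$ containing $\clS$. Then $\clP$ is
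skeletally small and consists of $\kappa$--small objects.
\end{lem}

\begin{proof}
One obtains $\clP$ from $\clS$ by adding shifts and cones in countably
many steps, so it is skeletally small. An object $P$ is $\kappa$--small
exactly when the natural injection
\[
\varinjlim_{J \subseteq I,\ |J| < \kappa}
\T\Big(P, \coprod_{i \in J} X_i\Big) \longrightarrow
\T\Big(P, \coprod_{i \in I} X_i\Big)
\]
is bijective for all families $(X_i)$. Both sides are cohomological in
$P$, and $\Sigma$ preserves coproducts. The five lemma finishes the
proof.
\end{proof}

Now we turn to the dual notion. Let $\clL$ be a triangulated category with
products and $\mu$ an infinite regular cardinal. An object $Y \in \clL$ is
\emph{$\mu$--cosmall} if it is $\mu$--small in $\clL\op$. That is, each
morphism $\prod_{i \in I} X_i \to Y$ factors through the projection onto a
subproduct with fewer than $\mu$ factors. Shifts of $\mu$--cosmall objects
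are $\mu$--cosmall. If $\clL\op$ is well generated, then $\clL$ has
products and, for some $\mu$,
\begin{equation} \label{eq:cogen}
\clL(X,Y) = 0 \text{ for all $\mu$--cosmall } Y
\quad \Longrightarrow \quad X = 0.
\end{equation}
This is the only consequence of well generation of $\clL\op$ that the
main proof uses.

\section{Gradually split morphisms}
\label{sec:split}

In this section and the next, we fix a $\kappa$--test set $\clS$ in $\T$
and let $\clP$ be as in Lemma~\ref{lem:hull}.

The \emph{telescope} of a sequence
$X_0 \overset{d_0}\to X_1 \overset{d_1}\to X_2 \to \dots$ is defined by a
triangle
\begin{equation} \label{eq:tel}
\coprod_{n \in \N} X_n \xrightarrow{\;1-\sigma\;}
\coprod_{n \in \N} X_n \longrightarrow X_\infty \longrightarrow
\Sigma \coprod_{n \in \N} X_n,
\end{equation}
where $\sigma\iota_n = \iota_{n+1} d_n$ and $\iota_n$ denotes the $n$-th
coproduct inclusion; see~\cite[\S 1.6]{N1}. Composing $\iota_0$ with the
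middle arrow gives $e\colon X_0 \to X_\infty$.

We need a condition on the $d_n$ which makes $\T(S,e)$ injective for all
$S \in \clS$. For compact $S$ it would suffice that each $\T(S,d_n)$ be
injective. In general $\T(S,X_\infty)$ is not the colimit of the groups
$\T(S,X_n)$, so we ask for more. Informally, a retraction of $d_n$ should
be definable on one object of $\clP$ after another, without ever revising
an earlier choice.

\begin{defn} \label{defn:split}
A morphism $d\colon X \to X'$ is \emph{gradually split} if there is a
class $\clF$ of pairs $(p\colon P \to X',\ r\colon P \to X)$, with
$P \in \clP$, having the following properties:
\begin{enumerate}
\item[(G1)] $(dx,x) \in \clF$ for each $x\colon P \to X$ with
$P \in \clP$.
\item[(G2)] If $(p,r) \in \clF$ and $p = p'i$, where
$i\colon P \to P'$ is a morphism in $\clP$, then there is
$r'\colon P' \to X$ such that $(p',r') \in \clF$ and $r'i = r$.
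\end{enumerate}
We call $\clF$ a \emph{witness} for $d$.
\end{defn}

The pairs in a witness automatically respect relations.

\begin{lem} \label{lem:relations}
Let $\clF$ be a witness, $(p,r) \in \clF$, and $a\colon Q \to P$ a
morphism in $\clP$. If $pa = 0$, then $ra = 0$.
\end{lem}

\begin{proof}
Complete $a$ to a triangle
$Q \overset{a}\to P \overset{i}\to P' \to \Sigma Q$. Then $P' \in \clP$
and $p$ factors through $i$. By (G2), so does $r$. Hence $ra = 0$.
\end{proof}

The point of (G2) is that infinitely many witnesses can be used
simultaneously.

\begin{lem} \label{lem:ladder}
Let $d_n\colon X_n \to X_{n+1}$, $n \in \N$, be gradually split. Suppose
we are given morphisms $i_n\colon P_n \to P_{n+1}$ in $\clP$ and
$q_n\colon P_n \to X_n$ with $q_{n+1} i_n = d_n q_n$. Then there are
morphisms $r_n\colon P_n \to X_0$ such that
\begin{enumerate}
\item $r_0 = q_0$, and $r_{n+1} i_n = r_n$ for all $n$;
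\item $r_n a = 0$ for each morphism $a\colon Q \to P_n$ in $\clP$ with
$q_n a = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a witness $\clF_n$ for each $d_n$. We construct morphisms
$r_{n,m}\colon P_n \to X_m$ for $0 \le m \le n$ such that
\[
r_{n,n} = q_n, \qquad
(r_{n,m+1}, r_{n,m}) \in \clF_m \ \ (m < n), \qquad
r_{n+1,m}\, i_n = r_{n,m} \ \ (m \le n).
\]
Start with $r_{0,0} = q_0$. Assume that the morphisms with first index $n$
are defined, and put $r_{n+1,n+1} = q_{n+1}$. We define $r_{n+1,m}$ by
descending induction on $m$.

For $m = n$, we have $(d_n q_n, q_n) \in \clF_n$ by (G1), and
$d_n q_n = q_{n+1} i_n$. So (G2) gives $r_{n+1,n}$ with
$(q_{n+1}, r_{n+1,n}) \in \clF_n$ and $r_{n+1,n}\, i_n = q_n$. For
$m < n$, we have $(r_{n,m+1}, r_{n,m}) \in \clF_m$ and
$r_{n,m+1} = r_{n+1,m+1}\, i_n$. Again (G2) gives $r_{n+1,m}$ with the
required properties.

Put $r_n = r_{n,0}$. Then (1) holds. If $q_n a = 0$, then
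Lemma~\ref{lem:relations} yields $r_{n,m}\, a = 0$ successively for
$m = n-1, \dots, 0$. This is (2).
\end{proof}

We can now prove the result of this section. It is the one place where
(T2) enters the main argument.

\begin{prop} \label{prop:telescope}
Let $X_\infty$ be the telescope of a sequence of gradually split morphisms
$d_n\colon X_n \to X_{n+1}$. Then
$\T(S,e)\colon \T(S,X_0) \to \T(S,X_\infty)$ is injective for every
$S \in \clS$.
\end{prop}

\begin{proof}
Let $x\colon S \to X_0$ satisfy $ex = 0$. By~\eqref{eq:tel}, there is
$u\colon S \to \coprod X_n$ with $\iota_0 x = (1-\sigma)u$. By (T2), $u$
factors through $\coprod y_n$ for some morphisms $y_n\colon S_n \to X_n$
with $S_n \in \clS$. Put
\[
P_n = S \amalg S_0 \amalg \dots \amalg S_n, \qquad
q_0 = (x,y_0), \qquad q_{n+1} = (d_n q_n, y_{n+1}),
\]
and let $i_n\colon P_n \to P_{n+1}$ be the inclusion. Then
$q_{n+1} i_n = d_n q_n$.

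Write $q = \coprod q_n$, and define the endomorphism $\tau$ of
$\coprod P_n$ by $\tau\iota_n = \iota_{n+1} i_n$. We have
$q\tau = \sigma q$, and $u = qv$ for some $v\colon S \to \coprod P_n$. Let
$j\colon S \to \coprod P_n$ be the inclusion of the first summand of
$P_0$, so that $qj = \iota_0 x$. The morphism
\[
w = j - (1-\tau)v \colon S \longrightarrow \coprod_{n \in \N} P_n
\]
then satisfies $qw = 0$.

Choose triangles $F_n \to P_n \overset{q_n}\to X_n \to \Sigma F_n$. Their
coproduct is a triangle, \cite[\S 1.2]{N1}, so $w$ factors through
$\coprod F_n \to \coprod P_n$. A second use of (T2) shows that $w$ factors
through $\coprod a_n$, where $a_n\colon Q_n \to P_n$ are morphisms with
$Q_n \in \clS$ and $q_n a_n = 0$.

Let $r\colon \coprod P_n \to X_0$ have the components $r_n$ from
Lemma~\ref{lem:ladder}. Part (1) of the lemma gives $rj = x$ and
$r\tau = r$, and part (2) gives $rw = 0$. Therefore
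$x = rj - r(1-\tau)v = rw = 0$.
\end{proof}

\section{Reduced powers}
\label{sec:powers}

Our next task is to construct gradually split morphisms which are
invisible to cosmall objects. Let $\clL \subseteq \T$ be a localizing
subcategory which has products, and let $X \in \clL$. By
Lemma~\ref{lem:hull}, there are arbitrarily large regular cardinals
$\lambda$ such that
\begin{equation} \label{eq:lambda}
\lambda \ge \kappa \qquad \text{and} \qquad
\lambda > |\T(P,X)| \ \text{ for all } P \in \clP.
\end{equation}
We fix one of them.

For an ordinal $\alpha \le \lambda$, let $X^\alpha$ be the product in
$\clL$ of copies of $X$ indexed by the ordinals $\gamma < \alpha$. We
write $\pr_\gamma\colon X^\lambda \to X$ for the projections and
$\Delta\colon X \to X^\lambda$ for the diagonal. For
$\alpha \le \beta \le \lambda$, extension by zero is a split monomorphism
$t_{\beta\alpha}\colon X^\alpha \to X^\beta$. Put
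$A = \coprod_{\alpha < \lambda} X^\alpha$, define
$t\colon A \to X^\lambda$ by $t\iota_\alpha = t_{\lambda\alpha}$, and
choose a triangle
\begin{equation} \label{eq:power}
A \overset{t}\longrightarrow X^\lambda \overset{\pi}\longrightarrow X'
\overset{\delta}\longrightarrow \Sigma A.
\end{equation}
The object $X' \in \clL$ is our substitute for the reduced power of $X$
modulo the bounded subsets of $\lambda$. We study the morphism
\[ d = \pi\Delta\colon X \longrightarrow X'. \]

\begin{lem} \label{lem:invisible}
If $Y$ is $\lambda$--cosmall in $\clL$, then $gd = 0$ for each
$g\colon X' \to Y$.
\end{lem}

\begin{proof}
As $\lambda$ is regular, we have $g\pi = h\rho$, where
$\rho\colon X^\lambda \to X^\alpha$ is the projection for some
$\alpha < \lambda$. Then
$h = h\rho\, t_{\lambda\alpha} = g\pi t\iota_\alpha = 0$, so $g\pi = 0$.
\end{proof}

To show that $d$ is gradually split, we would like to evaluate a morphism
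$P \to X'$ at a large coordinate $\gamma$. This requires some care, since
$t$ is not a monomorphism and $X'$ also records the relations among the
$t_{\lambda\alpha}$. We first describe these relations. For
$\beta < \lambda$, put $K_\beta = \coprod_{\alpha < \beta} X^\alpha$ and
define
\[
k_\beta\colon K_\beta \longrightarrow A, \qquad
k_\beta\iota_\alpha = \iota_\alpha - \iota_\beta\, t_{\beta\alpha}.
\]

\begin{lem} \label{lem:kernel}
Let $\beta \le \beta' < \lambda$.
\begin{enumerate}
\item $k_\beta$ is a split monomorphism and $tk_\beta = 0$.
\item If $a\colon Z \to A$ factors through
$\coprod_{\alpha \le \beta} X^\alpha$ and $ta = 0$, then $a$ factors
through $k_\beta$.
\item There is a unique morphism
$m_{\beta'\beta}\colon K_\beta \to K_{\beta'}$ with
$k_\beta = k_{\beta'} m_{\beta'\beta}$, and it is a split monomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $(k_\beta,\iota_\beta)\colon K_\beta \amalg X^\beta \to A$ is
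a unitriangular automorphism of $\coprod_{\alpha \le \beta} X^\alpha$
followed by the inclusion into $A$. Together with
$t_{\lambda\beta}\, t_{\beta\alpha} = t_{\lambda\alpha}$, this gives (1).
In (2), we can write $a = k_\beta a_1 + \iota_\beta a_2$. Then
$0 = ta = t_{\lambda\beta}\, a_2$, so $a_2 = 0$. For (3), apply (2) with
$\beta'$ in place of $\beta$ to $a = k_\beta$, and use (1).
\end{proof}

A \emph{$\beta$--section} is a morphism $s\colon \Sigma K_\beta \to X'$
with $\delta s = \Sigma k_\beta$. Such morphisms exist for every $\beta$,
because $tk_\beta = 0$. A $\beta'$--section $s'$ \emph{extends} $s$ if
$\beta \le \beta'$ and $s' \circ \Sigma m_{\beta'\beta} = s$. We do not
claim that sections can be chosen compatibly for all $\beta < \lambda$.
It is enough that they can be extended one step at a time.

\begin{lem} \label{lem:extend}
For $\beta \le \beta' < \lambda$, every $\beta$--section $s$ extends to a
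$\beta'$--section.
\end{lem}

\begin{proof}
Write $m = \Sigma m_{\beta'\beta}$ and let $m^-$ be a left inverse of $m$.
Take any $\beta'$--section $s''$. Since $\delta(s - s''m) = 0$, we have
$s - s''m = \pi h$ for some $h\colon \Sigma K_\beta \to X^\lambda$. Then
$s' = s'' + \pi h m^-$ satisfies $\delta s' = \Sigma k_{\beta'}$ and
$s'm = s$.
\end{proof}

Let $P \in \clP$. A \emph{presentation} of a morphism $p\colon P \to X'$
is an equation
\[ p = \pi f + sg, \]
where $s$ is a $\beta$--section for some $\beta < \lambda$, and
$f\colon P \to X^\lambda$ and $g\colon P \to \Sigma K_\beta$ are
morphisms.

\begin{lem} \label{lem:present}
Let $P \in \clP$.
\begin{enumerate}
\item Given a $\beta$--section $s$, each $p\colon P \to X'$ has a
presentation $p = \pi f + s'g$ in which $s'$ extends $s$.
\item If $0 = \pi f + sg$ is a presentation of the zero morphism, then
$\pr_\gamma f = 0$ for all sufficiently large $\gamma < \lambda$.
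\end{enumerate}
\end{lem}

\begin{proof}
We use that the objects of $\clP$ are $\kappa$--small and that
$\lambda \ge \kappa$ is regular.

(1) The morphism $\Sigma^{-1}(\delta p)\colon \Sigma^{-1}P \to A$ factors
through $\coprod_{\alpha \le \beta'} X^\alpha$ for some $\beta'$ with
$\beta \le \beta' < \lambda$, and its composition with $t$ is zero. By
Lemma~\ref{lem:kernel}(2), $\delta p = (\Sigma k_{\beta'})g$ for some $g$.
Extend $s$ to a $\beta'$--section $s'$. Then $\delta(p - s'g) = 0$, so
$p - s'g$ factors through $\pi$.

(2) Composing with $\delta$, we get $(\Sigma k_\beta)g = 0$, whence
$g = 0$. So $\pi f = 0$, and $f = tf'$ for some $f'\colon P \to A$. Now
$f'$ factors through $\coprod_{\alpha \le \beta'} X^\alpha$ for some
$\beta' < \lambda$. Hence $\pr_\gamma f = 0$ for all $\gamma \ge \beta'$.
\end{proof}

No single coordinate $\gamma$ can serve for all morphisms to $X'$. We
therefore keep an unbounded set of coordinates in reserve, and shrink it
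whenever a new morphism has to be taken into account.

\begin{prop} \label{prop:power}
The morphism $d\colon X \to X'$ is gradually split.
\end{prop}

\begin{proof}
Let $\clF$ consist of the pairs $(p,r)$ such that $p$ has a presentation
$p = \pi f + sg$ for which the set
\[ E = \{ \gamma < \lambda \mid \pr_\gamma f = r \} \]
is unbounded in $\lambda$. For $x\colon P \to X$, the presentation
$dx = \pi(\Delta x)$, with $\beta = 0$ and $K_0 = 0$, shows that
$(dx,x) \in \clF$. So (G1) holds.

To check (G2), let $(p,r) \in \clF$, with a presentation and a set $E$ as
above, where $s$ is a $\beta$--section. Suppose that $p = p'i$ with
$i\colon P \to P'$ in $\clP$. By Lemma~\ref{lem:present}(1), there is a
presentation $p' = \pi f' + s'g'$ in which $s'$ is a $\beta'$--section
extending $s$. Then
\[
0 = p'i - p = \pi(f'i - f) + s'\big(g'i - (\Sigma m_{\beta'\beta})g\big).
\]
By Lemma~\ref{lem:present}(2), we have $\pr_\gamma f'i = r$ for all
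$\gamma$ in a final segment $E'$ of $E$. The set $E'$ has cardinality
$\lambda$, while $|\T(P',X)| < \lambda$ by~\eqref{eq:lambda}. As $\lambda$
is regular, the function $\gamma \mapsto \pr_\gamma f'$ takes a constant
value $r'$ on an unbounded subset of $E'$. Then $(p',r') \in \clF$ and
$r'i = r$.
\end{proof}

\section{The opposite is never well generated}
\label{sec:main}

Combining the last two sections, we obtain a large supply of objects which
no $\mu$--cosmall object can detect.

\begin{thm} \label{thm:orthogonal}
Let $\T$ be a triangulated category with coproducts and $\clS$ a test set
in $\T$. Let $\clL \subseteq \T$ be a localizing subcategory which has
products, and let $\mu$ be an infinite regular cardinal. Then each
$X \in \clL$ admits a morphism $e\colon X \to X_\infty$ in $\clL$ such
that
\begin{enumerate}
\item $\T(S,e)$ is injective for all $S \in \clS$;
\item $\clL(X_\infty,Y) = 0$ for all $Y$ which are $\mu$--cosmall in
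$\clL$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $X_0 = X$. Given $X_n \in \clL$, choose a regular cardinal
$\lambda_n \ge \mu$ satisfying~\eqref{eq:lambda} for $X_n$, and let
$d_n\colon X_n \to X_{n+1}$ be the morphism constructed in
Section~\ref{sec:powers}. The telescope $X_\infty$ belongs to $\clL$, and
(1) follows from Propositions~\ref{prop:power} and~\ref{prop:telescope}.

Let $Y$ be $\mu$--cosmall. By Lemma~\ref{lem:invisible}, each $d_n$
induces zero on $\T(-,\Sigma^j Y)$ for every integer $j$. Hence $1-\sigma$
induces the identity on
$\T(\coprod X_n, \Sigma^j Y) = \prod \T(X_n, \Sigma^j Y)$. The long exact
sequence of the triangle~\eqref{eq:tel} gives (2).
\end{proof}

Here is the main result of the paper.

\begin{thm} \label{thm:main}
Let $\T$ be a triangulated category with coproducts and enough test sets,
for instance a well generated category or $\Htp(\ModA)$ for a skeletally
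small additive category $\A$. Let $\clL \subseteq \T$ be a non-zero
localizing subcategory. Then $\clL\op$ is not well generated. More
precisely, if $\clL$ has products, then~\eqref{eq:cogen} fails for every
$\mu$.
\end{thm}

\begin{proof}
The two instances have enough test sets by definition and by
Proposition~\ref{prop:stovicek}(1), respectively. If $\clL$ does not have
products, there is nothing to prove. Otherwise, take a non-zero
$X \in \clL$, a test set $\clS$ and a non-zero morphism $x\colon S \to X$
with $S \in \clS$. Given $\mu$, let $e\colon X \to X_\infty$ be as in
Theorem~\ref{thm:orthogonal}. Then $ex \ne 0$, so $X_\infty \ne 0$. But
$X_\infty$ has no non-zero morphism to a $\mu$--cosmall object.
\end{proof}

This answers the question from the introduction.

\begin{cor} \label{cor:duality}
If a triangulated category and its opposite are both well generated, then
the category is zero. More generally, there is no contravariant
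equivalence, exact or not, between two non-zero well generated
triangulated categories.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\clL = \T$. For the second statement,
observe that the conditions defining well generation do not mention
triangles, so any equivalence of categories preserves them.
\end{proof}

\begin{rem}
Homotopy categories of stable combinatorial model categories are well
generated, \cite{Ro}. For these, the corollary is a stable analogue of the
theorem of Gabriel and Ulmer. Theorem~\ref{thm:main} also applies to
$\Htp(\B)$ for every non-zero full subcategory $\B \subseteq \ModA$ closed
under coproducts, whether or not $\Htp(\B)$ is generated by a set.
\end{rem}

Let us compare this with the short argument available in the compactly
generated case. Suppose that $Y \ne 0$ and that, for each set $I$, the
codiagonal $\coprod_I Y \to Y$ factors through the canonical morphism
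$\coprod_I Y \to \prod_I Y$. The resulting morphism $\prod_I Y \to Y$ is
the identity on each factor, so $Y$ is not $\mu$--cosmall for any $\mu$.
Since each object of a well generated category is small for some
cardinal, \cite[8.4.2]{N1}, the opposite category cannot be well
generated. The Brown--Comenetz dual of a non-zero compact object is such
an object $Y$. In general there is none.

\begin{expl} \label{expl:no_duals}
Let $\B$ be the category of $\mathbb{F}_2$--vector spaces $M$ equipped
with a linear map $\ell\colon M^\N \to M$ which vanishes on finitely
supported sequences and satisfies $\ell(x,x,\dots) = x$. Morphisms are the
linear maps commuting with $\ell$. This category is non-zero, as one sees
from $M = \mathbb{F}_2$ with the limit along a non-principal ultrafilter.
It is abelian and locally presentable, and the free object $G$ on one
element is a projective generator. By~\cite{PS}, the derived category
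$\Der(\B)$ is well generated.

Let $e_0, e_1, \dots$ be the free generators of $\coprod_\N G$. The
element $\ell(e_0,e_1,\dots)$ defines a morphism
$u\colon G \to \coprod_\N G$. Its composition with each projection onto
$G$ is zero, and its composition with the codiagonal is the identity.
Suppose that the codiagonal $\nabla\colon \coprod_\N Y \to Y$ of
$Y \in \Der(\B)$ factors through $\prod_\N Y$. For each $y\colon G \to Y$
we have $y = \nabla \circ (\coprod y) \circ u$, and $(\coprod y) \circ u$
becomes zero in $\prod_\N Y$. Thus $y = 0$. The same applies to all shifts
of $Y$, so $Y = 0$.
\end{expl}

\section{When is the opposite locally well generated?}
\label{sec:local}

It remains to see how much of Corollary~\ref{cor:duality} survives for
locally well generated categories. We begin by showing that it fails for
them, in the strongest possible way.

Let $k = \mathbb{F}_2$. A \emph{dual pair}, in the sense of
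Mackey~\cite{Ma}, is a vector space $V$ together with a subspace $V'$ of
its linear dual which separates the points of $V$. A morphism
$(V,V') \to (W,W')$ is a linear map whose transpose sends $W'$ into $V'$.
Dual pairs form an additive category $\D$. Exchanging $V$ and $V'$ gives
an equivalence $\D\op \simeq \D$. The coproduct of the pairs $(V_i,V_i')$
is $(\bigoplus V_i, \prod V_i')$.

\begin{prop} \label{prop:self_dual}
The category $\Htp(\D)$ is non-zero, locally well generated, and triangle
equivalent to its opposite.
\end{prop}

\begin{proof}
Only local well generation needs an argument, and we adapt the proof
of~\cite[Lemma 3.3]{St}. Let $\kappa$ be uncountable and regular. Let
$\clS_\kappa$ be a representative set of those complexes over $\D$ whose
underlying complex of vector spaces has cardinality less than $\kappa$. By
Proposition~\ref{prop:stovicek}(2), it suffices to show that
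$\clS_\kappa$ is a $\kappa$--test set.

Consider a chain map $f\colon S \to \coprod Z_i$ with $S \in \clS_\kappa$
and components $f_i\colon S \to Z_i$. Each element of $S$ is sent to a
finitely supported family. So fewer than $\kappa$ of the $f_i$ are
non-zero, which gives (T1). Let $S_i$ be the image of $f_i$ as a complex
of vector spaces. Equip its terms with the restrictions of the
distinguished functionals of $Z_i$. Then $S_i \to Z_i$ is a morphism of
complexes over $\D$, and $S_i$ is isomorphic to a member of
$\clS_\kappa$. Every distinguished functional on a term of $\coprod S_i$
is the restriction of one on $\coprod Z_i$. Hence the linear map
$S \to \coprod S_i$ induced by $f$ is a morphism over $\D$. This proves
(T2).
\end{proof}

In particular, every object of $\Htp(\D)$ is $\mu$--cosmall for some
$\mu$. So it is essential in Theorem~\ref{thm:main} that one cardinal
$\mu$ is fixed in advance.

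Dual pairs are not modules, and for complexes of modules the matter
depends on set theory. We need a linear version of Isbell's theorem on
measurable cardinals~\cite{Is}. Results of this kind are well known;
compare \L o\'s's theorem on slender groups~\cite[Chapter III]{EM} and the
treatment of vector spaces in~\cite{ABCPR}. We include a proof of the form
we use.

\begin{lem} \label{lem:slender}
Let $\nu$ be an infinite cardinal such that $\nu^{\aleph_0} = \nu$ and no
measurable cardinal exceeds $\nu$. Let $V$ be a $k$--vector space of
dimension $\nu$, viewed as a right module over $R = \End_k(V)\op$. Let
$f\colon \prod_{i \in I} M_i \to V$ be a homomorphism of $R$--modules,
with restrictions $f_i\colon M_i \to V$. Then almost all $f_i$ are zero,
and $f(x) = \sum_i f_i(x_i)$ for all $x$.
\end{lem}

\begin{proof}
We first show that a homomorphism $f\colon V^B \to V$ is a finite sum of
projections, for any set $B$. By a partition we mean a partition of $B$
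into at most $\nu$ parts. Countably many partitions have a common
refinement.

For a partition $\Pi$, choose $x_\Pi \in V^B$ which is constant on each
part and takes distinct basis vectors on distinct parts. A projection of
$V$ onto the span of these vectors fixes $x_\Pi$, hence also $f(x_\Pi)$.
So $f(x_\Pi) = \sum_{C \in F_\Pi} x_\Pi(C)$ for a finite subset
$F_\Pi \subseteq \Pi$. Any $x \in V^B$ which is constant on the parts of
$\Pi$ is the image of $x_\Pi$ under an endomorphism of $V$. Therefore
\begin{equation} \label{eq:parts}
f(x) = \sum_{C \in F_\Pi} x(C).
\end{equation}
If $\Pi'$ refines $\Pi$, then~\eqref{eq:parts} for $\Pi'$ and $x = x_\Pi$
shows that $F_\Pi$ consists of the parts containing an odd number of
members of $F_{\Pi'}$. In particular, $|F_\Pi| \le |F_{\Pi'}|$. It follows
that $|F_\Pi|$ attains its maximum at some partition $\Pi_0$.

For $\Pi$ refining $\Pi_0$, each $C \in F_{\Pi_0}$ contains exactly one
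member $C_\Pi$ of $F_\Pi$, and $F_\Pi$ has no other members. For fixed
$C$, the sets $C_\Pi$ decrease under refinement, and the filter they
generate contains one part of each partition. So it is a
$\nu^+$--complete ultrafilter. It must be principal, since the
completeness of a non-principal countably complete ultrafilter is a
measurable cardinal, \cite[Chapter 10]{Je}. Thus some $b_C \in B$ lies in
all the $C_\Pi$. As $|V| = \nu$, every $x \in V^B$ is constant on the
parts of some $\Pi$ refining $\Pi_0$. Now~\eqref{eq:parts} gives
$f(x) = \sum_{C \in F_{\Pi_0}} x(b_C)$, as claimed.

Since $R \cong V^\nu$ as an $R$--module, the lemma holds when all $M_i$
equal $R$. In general, given $x = (x_i)$, compose $f$ with the map
$R^I \to \prod M_i$, $(r_i) \mapsto (x_i r_i)$. We find that almost all
$f_i(x_i)$ vanish and that their sum is $f(x)$. Finally, choose $x$ with
$f_i(x_i) \ne 0$ whenever $f_i \ne 0$.
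\end{proof}

If a full subcategory $\B \subseteq \ModR$ is closed under coproducts,
then $\Htp(\B)$ is locally well generated by~\cite[Corollary 3.10]{St}.
For the opposite category, we have the following.

\begin{thm} \label{thm:measurable}
The following are equivalent:
\begin{enumerate}
\item There are a ring $R$ and a non-zero full subcategory
$\B \subseteq \ModR$, closed under products and coproducts, such that
$\Htp(\B)\op$ is locally well generated.
\item There are a ring $R$ and a non-zero colocalizing subcategory
$\C \subseteq \Htp(\ModR)$ such that $\C\op$ is well generated.
\item The measurable cardinals form a set.
\end{enumerate}
\end{thm}

\begin{proof}
$(1) \implies (2)$. Products in $\Htp(\B)$ and in $\Htp(\ModR)$ are
computed termwise. So we can take for $\C$ the colocalizing subcategory
generated by a non-zero module from $\B$.

$(2) \implies (3)$. There is a non-zero $Y \in \C$ which is
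$\mu$--cosmall in $\C$ for some $\mu$. Suppose that $\lambda$ is a
measurable cardinal larger than $\mu$ and than the cardinality of $Y$. Let
$U$ be a non-principal $\lambda$--complete ultrafilter on $\lambda$. Each
element of a term of $Y^\lambda$ is constant on a set in $U$. Taking this
constant value defines a chain map $u\colon Y^\lambda \to Y$. In $\C$, the
morphism $u$ factors through the projection onto $Y^J$ for some
$J \subseteq \lambda$ with $|J| < \lambda$. Let $v\colon Y \to Y^\lambda$
have components $0$ on $J$ and $1_Y$ elsewhere. Then $uv = 0$ in $\C$. But
$uv = 1_Y$, because $\lambda \setminus J \in U$. This contradiction shows
that the measurable cardinals are bounded.

$(3) \implies (1)$. Choose $\nu$, $V$ and $R$ as in
Lemma~\ref{lem:slender}, and let $\B$ consist of the modules which embed
into a power of $V$. This class is closed under products, coproducts and
submodules. Let $\kappa$ be uncountable and regular. By
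Proposition~\ref{prop:stovicek}(2), it is enough to prove that the
complexes over $\B$ of cardinality less than $\kappa$ represent a
$\kappa$--test set in $\Htp(\B)\op$.

Let $Y$ be such a complex and $f\colon \prod Z_i \to Y$ a chain map, with
restrictions $f_i\colon Z_i \to Y$. Choose fewer than $\kappa$
homomorphisms $\varphi\colon Y^n \to V$, with $n$ varying, which together
separate the elements of each term of $Y$. Apply Lemma~\ref{lem:slender}
to each $\varphi f^n$. We find that the set $J = \{ i \mid f_i \ne 0 \}$
has cardinality less than $\kappa$, and that $f(z) = 0$ whenever
$f_i(z_i) = 0$ for all $i$. Hence $f$ factors through
$\prod_{i \in J} Z_i$, and also through the surjection
$\prod Z_i \to \prod \Img f_i$. The complexes $\Img f_i \subseteq Y$ have
terms in $\B$ and cardinality less than $\kappa$. These two factorizations
are the duals of (T1) and (T2).
\end{proof}

\begin{rem}
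$(1)$ If the measurable cardinals form a set, Theorem~\ref{thm:measurable}
shows that one cannot replace localizing by colocalizing subcategories in
Theorem~\ref{thm:main}.

$(2)$ We do not know whether every locally well generated category has
enough test sets. Accordingly, we have not decided the mixed case of our
question, in which $\T$ is an arbitrary locally well generated category
and $\T\op$ is well generated. By Theorem~\ref{thm:main}, no non-zero
localizing subcategory of $\Htp(\ModA)$ or of $\Htp(\D)$ is an example.
\end{rem}

\end{document}
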